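# An entropy-stable space-time mortar method with explicit local time stepping for nonlinear systems of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit local time stepping method of arbitrary order for multidimensional systems of conservation laws with a strictly convex entropy, including the compressible Euler equations. Every cell of an unstructured, possibly non-matching mesh has its own time grid, with no restriction on the ratios of neighboring cell sizes or time steps. The cells communicate through a space-time mortar variable determined by continuity of the flux. The method is conservative, keeps all states admissible, and satisfies a fully discrete entropy inequality in every cell and step. This requires no bounds on the solution, only a local CFL condition whose constant depends on the dimension, the polynomial degree $k$, and the shape regularity. For smooth solutions and a smaller local CFL number, an $L^2$ error estimate of order $k+\frac12$ is proved with the limiter included, provided that the cell averages stay in a compact set. That proviso is verified under an explicit condition on the mesh grading. A Lax–Wendroff theorem is also established.

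## 1 Introduction

The space-time mortar method of Jayadharan, Kern, Vohralík, and Yotov [20] gives each subdomain of a parabolic problem its own time grid. The subdomains see one another only through a mortar variable, which approximates the solution on the space-time interfaces and is determined by continuity of the flux there. Stability follows by testing the continuity condition with the mortar variable itself. The interface terms then cancel after integration in time, and never have to be matched step by step.

We study *explicit local time stepping* for nonlinear hyperbolic systems, writing the Rusanov flux between cells in a similar mortar form. On a locally refined mesh, each cell should advance at the rate allowed by its own size and the nearby wave speeds. One would also like to keep the three properties on which the theory of first-order schemes rests: conservation, admissibility of the states, and a local entropy inequality. The problem is whether this is possible at *high order*, with a proof of convergence at that order. We show that it is. Each cell is treated as a space-time subdomain, and flux continuity is tested with the *entropy variable* of the mortar.

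We recall the closest earlier work. Conservative local time stepping goes back to Osher and Sanders [27], who proved convergence of a first-order scheme for scalar laws in one dimension, and to adaptive mesh refinement [1]. Maximum principles and total variation bounds for scalar laws are obtained in [2, 7, 9, 14, 18]. Asynchronous discontinuous Galerkin (DG) schemes of arbitrary order, based on cell-local predictors, are introduced in [12, 25] without a nonlinear stability theory. The multirate relaxation methods [11, 21] control the total entropy by solving a global scalar equation whenever the cells synchronize. For linear waves, second-order explicit local time stepping is analyzed in [15, 19], and explicit tent-based schemes are analyzed in [13] under a strengthened CFL condition.

With one global time step, high-order explicit DG schemes with a cell entropy inequality have recently been obtained in [23, 29, 30], building on [4], by scaling the solution toward its cell average as in [32]. Sun [28] treats compact Runge–Kutta schemes for multidimensional systems, assuming that all stage values lie in a fixed compact set. Liu, Jiang, and Zhang [24] treat compact one-step schemes, and show for one-dimensional scalar laws that the scaling preserves the accuracy of a single step away from degenerate critical points. Global error estimates for systems are known for first-order schemes [3], for Runge–Kutta DG schemes without limiters [31], and for semidiscrete entropy-stable schemes [6].

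As far as we know, the literature contains no explicit local time stepping method of order higher than one with a local entropy inequality for general systems. Theorem 4.4 provides one of every order, together with conservation and admissibility. Theorem 5.4 gives a global error estimate for it, whether or not the limiter acts. Several ingredients are borrowed: the Cauchy–Kovalevskaya predictor [12, 16], the intermediate state of [17], the entropy scaling of [23, 29], its control by the oscillation within a cell [28], and the relative entropy method [8, 10]. Our test functions solve a frozen adjoint problem, an idea used in Eulerian–Lagrangian and Trefftz methods [5, 26]. The new point is that, with these test functions, the entropy excess of an asynchronous explicit step carries a factor quadratic in the cell oscillation. This makes the limiter a controllable perturbation.

Section 2 states the problem and Section 3 the method. Conservation, admissibility, and entropy stability are proved in Section 4, and the error estimate in Section 5. Section 6 verifies the compactness hypothesis and treats discontinuous limits. Section 7 contains conclusions.

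## 2 Setting

### 2.1 Model problem

Let $\Omega$ be a flat $d$-dimensional torus and let $\mathcal U\subset\mathbb R^m$ be open and convex. We consider

$$\partial_tu+\sum_{j=1}^d\partial_jf_j(u)=0\quad\text{in }\Omega\times(0,T),\qquad u(x,t)\in\mathcal U. \tag{2.1}$$

The fluxes $f_j$ are smooth on $\mathcal U$. We assume that there is a smooth entropy pair $(\eta,q)$ with $\eta''$ positive definite. Thus $q_j'=v^Tf_j'$, where $v=\nabla\eta$, and the matrices $\eta''f_j'$ are symmetric. For the Euler equations of an ideal gas, $\mathcal U$ is the set of states with positive density and pressure.

### 2.2 Space-time subdomains

Let $\Omega$ be partitioned into finitely many convex polytopes $K$, called cells, none of which borders on itself. The cell $K$ has diameter $h_K$ and barycenter $x_K$, and it contains a ball of radius $h_K/\gamma$. Let $h=\max h_K$. The cells need not meet face to face, and neighbors may have arbitrarily different sizes. The space-time subdomains are the cylinders $K\times(0,T)$, and $\Gamma^T$ is the union of their lateral boundaries.

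### 2.3 Basic notation

We write $(\cdot,\cdot)_S$ and $\|\cdot\|_S$ for the inner product and norm of $L^2(S)$, and $\langle\cdot,\cdot\rangle_S$ for the inner product on lateral boundaries. The outward unit normal of a cell is $n$, and $f_n=\sum n_jf_j$, $q_n=\sum n_jq_j$. Set

$$\begin{aligned}
\eta(w|z)&=\eta(w)-\eta(z)-v(z)\cdot(w-z),\\
q_n(w|z)&=q_n(w)-q_n(z)-v(z)\cdot(f_n(w)-f_n(z)),\\
f_j(w|z)&=f_j(w)-f_j(z)-f_j'(z)(w-z).
\end{aligned}$$

With $z_\theta=z+\theta(w-z)$, we have

$$q_n(w|z)=\int_0^1(v(z_\theta)-v(z))\cdot f_n'(z_\theta)(w-z)\,d\theta. \tag{2.2}$$

On compact convex subsets of $\mathcal U$, all three quantities are $O(|w-z|^2)$, and $\eta(w|z)$ is bounded below by a positive multiple of $|w-z|^2$.

Let $P_k(K)$ be the space of $\mathbb R^m$-valued polynomials of degree at most $k\ge0$, and let $\Pi$ be the $L^2(K)$ projection onto it. A bar denotes the average over $K$. For $c\in\mathcal U$, define

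$$|y|_c^2=y\cdot\eta''(c)y,\qquad \|\varphi\|_c^2=\frac1{|K|}\int_K|\varphi|_c^2,\qquad \operatorname{osc}U=\|U-\bar U\|_{\bar U},\qquad E(U)=\int_K\eta(U).$$

We use the following standard facts, with constants depending only on $d,k,\gamma$. On $P_k(K)$, the norm $|K|^{-1/2}\|\cdot\|_K$ is equivalent to the maximum norm on $K$, and to that on the ball of radius $h_K$ about $x_K$. Markov's inequality holds, $\Pi$ is bounded in the maximum norm, and $|K|\le h_K|\partial K|\le d\gamma|K|$.

### 2.4 Domain decomposition weak formulation

Let $u$ be a Lipschitz solution of (2.1), let $\lambda=u|_{\Gamma^T}$, and put $F_K=f_n(u)+\alpha(u-\lambda)$ with any $\alpha>0$. For $Q=K\times(t_0,t_1)$, $\Sigma=\partial K\times(t_0,t_1)$, and smooth $\Psi$,

$$(u(t_1),\Psi(t_1))_K=(u(t_0),\Psi(t_0))_K+(u,\partial_t\Psi)_Q+\sum_j(f_j(u),\partial_j\Psi)_Q-\langle F_K,\Psi\rangle_\Sigma. \tag{2.3}$$

Moreover, the fluxes $F_K$ of two neighboring cells add up to zero. The method discretizes these two relations.

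## 3 Explicit space-time mortar method

### 3.1 Space-time grids and local operators

Each cell has its own time grid $0=t_K^0<\dots<t_K^{N_K}=T$ and unknowns $U_K^i\in P_k(K)$. The mortar grid on the interface between two cells is the common refinement of their time grids.

When one step of one cell is considered, we call its endpoints $t_0,t_1$ and write $\tau=t_1-t_0$, with $Q$ and $\Sigma$ as above. The old and new unknowns are $U$ and $U^+$. We set $c=\bar U$ and $A_j=f_j'(c)$.

The *predictor* $\mathcal CU$ is the polynomial of total degree at most $k$ in $(x,t)$ that equals $U$ at $t_0$ and whose residual

$$\rho(U)=\partial_t\,\mathcal CU+\sum_j\partial_jf_j(\mathcal CU)$$

has vanishing derivatives of order less than $k$ at $(x_K,t_0)$. Its coefficients are computed explicitly by induction on the number of time derivatives. For $\varphi\in P_k(K)$, we also define

$$\mathcal E_c\varphi=\sum_{i=0}^k\frac1{i!}\Big((t_0-t)\sum_jA_j\partial_j\Big)^i\varphi,\qquad
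\Phi\varphi=\sum_{i=0}^k\frac1{i!}\Big((t_1-t)\sum_jA_j^T\partial_j\Big)^i\varphi. \tag{3.1}$$

The first is the unique polynomial solution of $\partial_t\Psi+\sum A_j\partial_j\Psi=0$ with $\Psi(t_0)=\varphi$. The second is that of $\partial_t\Psi+\sum A_j^T\partial_j\Psi=0$ with $\Psi(t_1)=\varphi$.

### 3.2 The method

The method uses two positive functions, an oscillation threshold $a_*(c)$ and a viscosity $\alpha(c,c')$. They are specified in Sections 4.1 and 4.2. On a mortar element, $\alpha$ is evaluated at the averages with which the two adjacent cells began their current steps.

The initial data are any $U_K^0$ with $\bar U_K^0\in\mathcal U$ and $\operatorname{osc}U_K^0\le a_*(\bar U_K^0)$. On each $Q$, let

$$W=\mathcal CU,\qquad F_K=f_n(W)+\alpha(W-\lambda).$$

The provisional value $Y\in P_k(K)$ and the mortar variable $\lambda$ satisfy

$$(Y,\varphi)_K=(U,\Phi\varphi(t_0))_K+(W,\partial_t\Phi\varphi)_Q+\sum_j(f_j(W),\partial_j\Phi\varphi)_Q-\langle F_K,\Phi\varphi\rangle_\Sigma\quad\forall\varphi\in P_k(K), \tag{3.2a}$$

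$$\sum_K\langle F_K,\mu\rangle_{\partial K\times(0,T)}=0\quad\forall\mu\in L^2(\Gamma^T)^m. \tag{3.2b}$$

In contrast to [20], the mortar space is not coarsened. Hence (3.2b) is solved pointwise: if $W'$ is the predictor of the neighbor, then

$$\lambda=\frac{W+W'}2+\frac{f_n(W)-f_n(W')}{2\alpha}. \tag{3.3}$$

The step ends with two scalings toward the average. Define the entropy budget

$$E^*=E(U)-\int_\Sigma G_K,\qquad G_K=q_n(W)+\alpha\big(\eta(W)-\eta(\lambda)\big).$$

With the convention $a_*/0=\infty$, set

$$Y'=\bar Y+\min\Big\{1,\frac{a_*(\bar Y)}{\operatorname{osc}Y}\Big\}(Y-\bar Y), \tag{3.4a}$$

$$U^+=\begin{cases}Y'&\text{if }E(Y')\le E^*,\\[1mm] \bar Y+\dfrac{E^*-E(\bar Y)}{E(Y')-E(\bar Y)}\,(Y'-\bar Y)&\text{otherwise.}\end{cases} \tag{3.4b}$$

The only condition on the time grids is the local CFL condition

$$\int_\Sigma\alpha\le\nu|K|\quad\text{for every step of every cell}. \tag{3.5}$$

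All integrals are taken to be exact.

**Remark 3.1 (Explicitness).** Process the grid times of all cells in increasing order. An update at $t_1$ needs only predictors that were started before $t_1$, and the only system to be solved is the mass matrix of one cell. Each mortar element is visited once, to accumulate $\int G_K$ and the moments of $F_K$ against polynomials of degree $k$ in $(x,t)$. The grids can be chosen during the computation, since a cell may close its step at any time until equality is reached in (3.5).

## 4 Well-posedness analysis

No bounds on the numerical solution are assumed in this section.

### 4.1 Local predictor

The matrix $f_n'(c)$ is self-adjoint for $|\cdot|_c$, so its norm is the largest absolute characteristic speed. Fix a continuous function $s(c)$ that strictly exceeds these speeds for all unit $n$. Then fix a continuous $R(c)>0$ so small that $B(c)=\{z:|z-c|_c\le R(c)\}$ lies in $\mathcal U$ and

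$$\tfrac12\eta''(c)\le\eta''(z)\le2\eta''(c),\qquad |f_n'(z)y|_c\le s(c)|y|_c\qquad\forall z\in B(c),\ y\in\mathbb R^m.$$

By Taylor's formula and (2.2), every $w\in B(c)$ satisfies

$$\tfrac14|w-c|_c^2\le\eta(w|c)\le|w-c|_c^2,\quad |f_n(w)-f_n(c)|_c\le s(c)|w-c|_c,\quad |q_n(w|c)|\le s(c)|w-c|_c^2. \tag{4.1}$$

**Lemma 4.1 (Predictor bounds).** *There are a constant $C_0\ge1$, depending only on $d,k,\gamma$, and a continuous function $a_*>0$ on $\mathcal U$ with the following property. Let $c\in\mathcal U$, and let $U,\tilde U\in P_k(K)$ satisfy $\|U-c\|_c,\|\tilde U-c\|_c\le a_*(c)$. Then, on $K\times[t_0,t_0+h_K/s(c)]$,*

$$|\mathcal CU-c|_c\le C_0\|U-c\|_c\le R(c), \tag{4.2}$$

$$|\mathcal CU-\mathcal C\tilde U-\mathcal E_c(U-\tilde U)|_c+h_K|\rho(U)-\rho(\tilde U)|_c\le C(c)\big(\|U-c\|_c+\|\tilde U-c\|_c\big)\|U-\tilde U\|_c, \tag{4.3}$$

*where $C(c)$ is bounded on compact subsets of $\mathcal U$.*

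*Proof.* Use the variables $(x-x_K,t-t_0)/h_K$, which leave (2.1) unchanged. Then $\mathcal C$ is a smooth map between two fixed finite-dimensional spaces, defined whenever $U(x_K)\in\mathcal U$, and $\mathcal Cc=c$.

Differentiate the definition of $\mathcal C$ at $U=c$ in a direction $\varphi$. The derivative $\Psi$ equals $\varphi$ at $t_0$. The polynomial $\partial_t\Psi+\sum A_j\partial_j\Psi$ has degree less than $k$, and its derivatives of order less than $k$ vanish at a point. It is therefore zero, and $\Psi=\mathcal E_c\varphi$. The mean value theorem now bounds the first term in (4.3) in a neighborhood of $c$ whose size is locally uniform in $c$.

We have $|A_jy|_c\le s(c)|y|_c$ and $(t-t_0)s(c)\le h_K$. Thus (3.1) and Markov's inequality give $|\mathcal E_c\varphi|_c\le C_1\|\varphi\|_c$ with $C_1=C_1(d,k,\gamma)$. Taking $\tilde U=c$ yields

$$|\mathcal CU-c|_c\le\big(C_1+C(c)\|U-c\|_c\big)\|U-c\|_c.$$

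So (4.2) holds with $C_0=C_1+1$ if $a_*(c)$ is small enough. The smallness needed is locally uniform in $c$, so $a_*$ can be taken continuous.

By (4.2), $U\mapsto h_K\rho(U)$ is well defined and smooth on the convex set under consideration, with locally uniform bounds. Its derivative at $c$ maps $\varphi$ to $h_K(\partial_t+\sum A_j\partial_j)\mathcal E_c\varphi=0$. This bounds the second term in (4.3). ∎

### 4.2 Assumptions on the viscosity

We take $\alpha$ continuous and symmetric, with $\alpha(c,c')\ge s(c)$. We also require that, for all $W\in B(c)$, $W'\in B(c')$, and unit $n$, the state (3.3) satisfy

$$\lambda\in\mathcal U,\qquad |q_n(W|\lambda)|\le\tfrac12\alpha\,\eta(W|\lambda). \tag{4.4}$$

Such a function always exists. Indeed, let $c,c'$ range over a compact set. The state $\lambda$ is within $O(1/\alpha)$ of $(W+W')/2$. For all large $\alpha$, the states $W$ and $\lambda$ therefore lie in a fixed compact convex subset of $\mathcal U$, on which $|q_n(W|\lambda)|\le C\eta(W|\lambda)$.

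### 4.3 Interface and cell estimates

Define the numerical entropy flux

$$\hat q_K=q_n(\lambda)+v(\lambda)\cdot(F_K-f_n(\lambda)).$$

**Lemma 4.2 (Interface entropy flux).** *Wherever the predictors of two neighbors $K,K'$ lie in their balls $B(c),B(c')$,*

$$\hat q_K+\hat q_{K'}=0,\qquad G_K-\hat q_K\ge\tfrac12\alpha\,\eta(W|\lambda). \tag{4.5}$$

*Proof.* Test (3.2b) with $v(\lambda)$ times an arbitrary scalar function. This gives $v(\lambda)\cdot(F_K+F_{K'})=0$, and the remaining terms of $\hat q_K+\hat q_{K'}$ cancel because the normals are opposite. Next, the definitions give $G_K-\hat q_K=\alpha\eta(W|\lambda)+q_n(W|\lambda)$, and (4.4) applies. ∎

Since $\alpha\ge s(c)$ and $|K|\le h_K|\partial K|$, condition (3.5) implies

$$\tau\le\nu h_K/s(c). \tag{4.6}$$

For $\nu\le1$ and $\operatorname{osc}U\le a_*(c)$, Lemma 4.1 therefore applies on all of $Q$. Also, $\Phi$ preserves constants, so (3.2a) gives

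$$|K|\bar Y=|K|c-\int_\Sigma F_K. \tag{4.7}$$

**Lemma 4.3 (Updated average).** *Let $\nu\le\nu_0:=1/(24C_0^2)$ and $a=\operatorname{osc}U\le a_*(c)$, and let the predictors of the neighbors lie in their balls. Then $\bar Y$ is an average of a point of $B(c)$ and of the values of $\lambda$ on $\Sigma$. In particular $\bar Y\in\mathcal U$. Moreover,*

$$E^*-E(\bar Y)\ge\tfrac18|K|a^2. \tag{4.8}$$

*Proof.* Let $\sigma=\int_\Sigma\alpha\le\nu|K|$, and define $z$ by

$$(|K|-\sigma)(z-c)=-\int_\Sigma\big(\alpha(W-c)+f_n(W)-f_n(c)\big). \tag{4.9}$$

By (4.1) and (4.2), $|z-c|_c\le2\nu C_0a/(1-\nu)\le3\nu C_0a$. Hence $z\in B(c)$. Since $\int_{\partial K}n=0$, equation (4.7) becomes

$$|K|\bar Y=(|K|-\sigma)z+\int_\Sigma\alpha\lambda,$$

which proves the first claim. Jensen's inequality now gives

$$\begin{aligned}
E^*-E(\bar Y)&\ge E(U)-(|K|-\sigma)\eta(z)-\int_\Sigma\big(\alpha\eta(W)+q_n(W)\big)\\
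&=\int_K\eta(U|c)-(|K|-\sigma)\eta(z|c)-\int_\Sigma\big(\alpha\eta(W|c)+q_n(W|c)\big).
\end{aligned}$$

In the equality, the affine terms cancel by (4.9). By (4.1) and (4.2), the last line is at least $|K|a^2(\frac14-9\nu^2C_0^2-2\nu C_0^2)\ge\frac18|K|a^2$. ∎

### 4.4 Existence, admissibility, and entropy stability

**Theorem 4.4 (Conservation, admissibility, and cell entropy inequality).** *Let (3.5) hold with $\nu\le\nu_0$, where $\nu_0$ depends only on $d,k,\gamma$. Then the method (3.2)–(3.4) is well defined, and $U_K^i$, $W$, and $\lambda$ take values in $\mathcal U$. Every step satisfies*

$$\int_KU^+-\int_KU+\int_\Sigma F_K=0, \tag{4.10}$$

$$E(U^+)-E(U)+\int_\Sigma\hat q_K+\frac12\int_\Sigma\alpha\,\eta(W|\lambda)\le0. \tag{4.11}$$

*The fluxes $F_K$ and $\hat q_K$ of neighboring cells are opposite at almost every point of $\Gamma^T$. Consequently, the integral of the solution over $\Omega$ is the same at times $0$ and $T$, and*

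$$\sum_KE(U_K^{N_K})+\frac12\sum_Q\int_\Sigma\alpha\,\eta(W|\lambda)\le\sum_KE(U_K^0). \tag{4.12}$$

*Proof.* We argue by induction over the grid times of all cells. Suppose that every step begun before $t_1$ started from a polynomial with $\bar U\in\mathcal U$ and $\operatorname{osc}U\le a_*(\bar U)$. By (4.6) and Lemma 4.1, all predictors lie in their balls up to time $t_1$. Hence $\lambda\in\mathcal U$ by (4.4).

Consider a step ending at $t_1$. Lemma 4.3 gives $\bar Y\in\mathcal U$. By (3.4a), $\operatorname{osc}Y'\le a_*(\bar Y)$. Thus $Y'$ takes values in $B(\bar Y)$ by (4.2), and $E(Y')$ is defined. By (4.8), the factor in the second case of (3.4b) lies in $[0,1)$. So $U^+$ satisfies the induction hypothesis, and convexity gives

$$E(U^+)\le E^*. \tag{4.13}$$

Together with (4.5), this is (4.11). Equation (4.10) follows from (4.7), since the scalings preserve the average. Finally, sum over all steps. The flux integrals then extend over all of $\partial K\times(0,T)$ and cancel between neighbors, whatever the time grids. ∎

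## 5 A priori error analysis

In this section we assume that, for a compact convex set $\mathcal K\subset\mathcal U$,

$$\bar U_K^i\in\mathcal K\qquad\text{for all }K\text{ and }0\le i<N_K. \tag{5.1}$$

Let $\mathcal K_1$ be the convex hull of the balls $B(c)$, $c\in\mathcal K$, and of all states (3.3) generated by pairs of these balls. It is a compact subset of $\mathcal U$ and contains the values of $U$, $W$, $\lambda$, and $\bar Y$. Fix a compact convex neighborhood $\mathcal K_2\subset\mathcal U$ of $\mathcal K_1$.

Generic constants $C$ and $\beta>0$ depend only on $\mathcal K$, $d$, $k$, $\gamma$, the system, and the functions $s,R,a_*,\alpha$. We assume $\nu\le\nu_1$, where $\nu_1\le\nu_0$ depends on the same data and will be decreased finitely many times.

### 5.1 Properties of one step

Fix a step. In this subsection we write $h$ for $h_K$ and $\rho$ for $\rho(U)$, and $\|\cdot\|_\infty$ is the maximum norm on $Q$ or $K$. Set

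$$\kappa=\frac\tau h,\qquad\omega=\frac{|Q|}h=\kappa|K|,\qquad a=\operatorname{osc}U,\qquad\varrho=h\|\rho\|_\infty,\qquad b^2=\frac1\omega\|W-\lambda\|_\Sigma^2.$$

By (4.6) and Lemma 4.1 with $\tilde U=c$,

$$\kappa\le C\nu,\qquad a+b\le C,\qquad\varrho\le Ca^2,\qquad\|W-c-\mathcal E_c(U-c)\|_\infty\le Ca^2. \tag{5.2}$$

Since $|\Sigma|\le C\omega$, the residual functional

$$\mathcal R(g)=(\rho,g)_Q+\langle\alpha(W-\lambda),g\rangle_\Sigma\qquad\text{satisfies}\qquad|\mathcal R(g)|\le C\omega(\varrho+b)\|g\|_\infty. \tag{5.3}$$

Integration by parts turns (3.2a) into

$$(Y-W(t_1),\varphi)_K=-\mathcal R(\Phi\varphi)\qquad\forall\varphi\in P_k(K). \tag{5.4}$$

Take $\varphi=Y-W(t_1)$ and use $\|\Phi\varphi\|_\infty\le C\|\varphi\|_\infty$. This gives

$$\|Y-W(t_1)\|_\infty\le C\kappa(\varrho+b). \tag{5.5}$$

For small $\nu_1$, it follows that $Y$, and hence $U^+$, takes values in $\mathcal K_2$. It also follows, for small $\nu_1$, that

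$$\mathcal D:=\int_K\eta(Y|W(t_1))-\int_\Sigma\alpha\,\eta(\lambda|W)\le C\kappa\omega(\varrho+b)^2-\beta\omega b^2\le C\omega\varrho^2-\beta_1\omega b^2, \tag{5.6}$$

with a fixed $\beta_1>0$.

For continuous $g$ on $\overline Q$, let $\mathcal Zg=g-\Phi\Pi g(t_1)$. Then

$$\|\mathcal Zg\|_\infty\le C\|g\|_\infty,\qquad\mathcal Z\big(\eta''(c)\mathcal E_c\varphi\big)=0\quad\forall\varphi\in P_k(K). \tag{5.7}$$

The identity holds because $\eta''(c)A_j=A_j^T\eta''(c)$, so that $\eta''(c)\mathcal E_c\varphi$ is a polynomial solution of the adjoint equation. This is the reason for the choice of test functions in (3.2a). In particular, $\mathcal Z$ annihilates constants.

Let $u$ be a Lipschitz solution of (2.1) with values in $\mathcal K$. Put $V=v(u)$ and $H(Z,t)=\int_K\eta(Z|u(t))$. Define

$$G^u=G_K-q_n(u)-V\cdot(F_K-f_n(u)),\qquad\hat q^u=\hat q_K-q_n(u)-V\cdot(F_K-f_n(u)).$$

**Lemma 5.1 (Relative entropy balance).** *There holds*

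$$H(Y,t_1)-H(U,t_0)+\int_\Sigma G^u=\mathcal R\big(\mathcal Z(v(W)-V)\big)+\mathcal D-\sum_j(\partial_jV,f_j(W|u))_Q. \tag{5.8}$$

*Moreover, the entropy excess $\delta=E(Y)-E^*$ satisfies*

$$\delta=\mathcal R(\mathcal Zv(W))+\mathcal D. \tag{5.9}$$

*Proof.* Let $\xi=v(W)-V$. The symmetry of $\eta''f_j'$ gives $\partial_tV=-\sum f_j'(u)^T\partial_jV$. By the chain rule,

$$\partial_t\eta(W|u)+\sum_j\partial_jq_j(W|u)=\xi\cdot\rho-\sum_j\partial_jV\cdot f_j(W|u)\quad\text{a.e. in }Q.$$

On $\Sigma$, the definitions give $G^u=q_n(W|u)+\alpha\,\xi\cdot(W-\lambda)-\alpha\,\eta(\lambda|W)$. Integrating over $Q$, we obtain

$$H(W(t_1),t_1)-H(U,t_0)+\int_\Sigma G^u=\mathcal R(\xi)-\int_\Sigma\alpha\,\eta(\lambda|W)-\sum_j(\partial_jV,f_j(W|u))_Q.$$

On the other hand,

$$H(Y,t_1)-H(W(t_1),t_1)=(Y-W(t_1),\xi(t_1))_K+\int_K\eta(Y|W(t_1)).$$

By (5.4), the inner product equals $-\mathcal R(\Phi\Pi\xi(t_1))$. Adding the two identities proves (5.8). For the constant solution $u=c$, the left side of (5.8) equals $\delta$ by (4.7), which gives (5.9). ∎

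**Lemma 5.2 (Size of the entropy scaling).** *We have $\delta\le C\omega a^2(\varrho+b)$. If $Y'=Y$, then*

$$\|U^+-Y\|_\infty\le C\kappa a(\varrho+b). \tag{5.10}$$

*Proof.* By (5.2), $v(W)=v(c)+\eta''(c)\mathcal E_c(U-c)+O(a^2)$. Hence $\|\mathcal Zv(W)\|_\infty\le Ca^2$ by (5.7). The bound on $\delta$ follows from (5.9), (5.3), (5.6), and $\varrho\le Ca^2$.

Let $Y'=Y$. If $\delta\le0$, then $U^+=Y$. Otherwise $a>0$, and $U^+-Y=-(\delta/J)(Y-\bar Y)$ with $J=E(Y)-E(\bar Y)$. Uniform convexity and (4.8) give, respectively,

$$J\ge\beta|K|\,\|Y-\bar Y\|_\infty^2,\qquad J\ge\tfrac18|K|a^2.$$

Their geometric mean is $J\ge\beta|K|a\|Y-\bar Y\|_\infty$. Thus $\|U^+-Y\|_\infty\le C\delta/(|K|a)$, which proves (5.10). ∎

**Lemma 5.3 (Error in one step).** *Let $0\le r\le k$, and let the derivatives of $u$ of orders $1,\dots,r+1$ be bounded by one on $Q$. Put $\varepsilon=|K|^{-1/2}\|U-u(t_0)\|_K$. There are $h_0,\beta_2>0$, depending on the same data as $C$, such that for $h\le h_0$,*

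$$\|W-u\|_\infty\le C(\varepsilon+h^{r+1}), \tag{5.11}$$

$$H(U^+,t_1)-H(U,t_0)+\int_\Sigma\hat q^u+\beta_2\omega b^2\le C|Q|(\varepsilon^2+h^{2r+1}). \tag{5.12}$$

*Proof.* Take $h_0\le1$. By (4.5), we can fix $\beta_2>0$ with $\int_\Sigma(G^u-\hat q^u)\ge2\beta_2\omega b^2$. For (5.12) it therefore suffices to prove

$$\Delta:=H(U^+,t_1)-H(U,t_0)+\int_\Sigma G^u\le\beta_2\omega b^2+C|Q|(\varepsilon^2+h^{2r+1}). \tag{5.13}$$

Since $u$ varies by at most $Ch$ on $Q$,

$$a+\|W-c\|_\infty+\|u-c\|_\infty\le C(\varepsilon+h). \tag{5.14}$$

*Case 1: $\varepsilon^2>h$.* Here $h\le\varepsilon$, so (5.14) gives (5.11), and $\varrho\le C\varepsilon^2$. Subtract (5.9) from (5.8) and use

$$H(U^+,t_1)-H(Y,t_1)=E(U^+)-E(Y)-(V(t_1),U^+-Y)_K.$$

The result is

$$\Delta=E(U^+)-E^*-(V(t_1),U^+-Y)_K-\mathcal R(\mathcal ZV)-\sum_j(\partial_jV,f_j(W|u))_Q.$$

The last sum is bounded by $C|Q|\varepsilon^2$. By (5.7), $\|\mathcal ZV\|_\infty\le Ch$, so $|\mathcal R(\mathcal ZV)|\le Ch\omega(\varrho+b)$. We claim that

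$$|(V(t_1),U^+-Y)_K|\le Ch\omega(\varrho+b)+E^*-E(U^+). \tag{5.15}$$

Since $U^+-Y$ has zero mean, the left side is at most $Ch|K|\,\|U^+-Y\|_\infty$. If $Y'=Y$, the claim follows from (5.10) and (4.13).

If $Y'\ne Y$, then $\operatorname{osc}Y>\min_{\mathcal K_1}a_*$, so $\|Y-\bar Y\|_\infty\ge\beta$. Write $U^+=\bar Y+\theta(Y-\bar Y)$ with $\theta\in[0,1]$. By convexity,

$$E(Y)-E(U^+)\ge(1-\theta)\big(E(Y)-E(\bar Y)\big)\ge\beta|K|\,\|U^+-Y\|_\infty.$$

The left side of (5.15) is thus at most $Ch\big(\delta+E^*-E(U^+)\big)$. Lemma 5.2 and (4.13) give the claim once $Ch_0\le1$.

We conclude that

$$\Delta\le Ch\omega(\varrho+b)+C|Q|\varepsilon^2\le\beta_2\omega b^2+C|Q|(h+\varepsilon^2).$$

Since $h<\varepsilon^2$, this proves (5.13).

*Case 2: $\varepsilon^2\le h$.* Put $\varepsilon_1=\varepsilon+h^{r+1}$ and $\zeta=h^{r+1}+h^{1/2}\varepsilon$, so that $h^{1/2}\varepsilon_1\le\zeta\le\varepsilon_1$. Let $\tilde U$ be the Taylor polynomial of degree $r$ of $u(\cdot,t_0)$ at $x_K$. Then

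$$\|U-\tilde U\|_\infty\le C\varepsilon_1,\qquad\|U-c\|_\infty+\|\tilde U-c\|_\infty\le Ch^{1/2}.$$

For small $h_0$, Lemma 4.1 therefore applies to $U$ and $\tilde U$.

As a polynomial in $(x-x_K,t-t_0)$, the predictor $\mathcal C\tilde U$ has bounded coefficients. Those of order at most $r$ are the Taylor coefficients of $u$, because both obey the same recursion. Taylor's theorem gives

$$\|\mathcal C\tilde U-u\|_\infty\le Ch^{r+1},\qquad h\|\rho(\tilde U)\|_\infty\le Ch^{k+1}.$$

Combining this with (4.3), we obtain

$$\|W-u-\mathcal E_c(U-\tilde U)\|_\infty+\varrho\le C\zeta,$$

and in particular (5.11). By (5.14), $v(W)-V=\eta''(c)(W-u)+O(h^{1/2}\varepsilon_1)$. Hence (5.7) yields $\|\mathcal Z(v(W)-V)\|_\infty\le C\zeta$. Inserting these bounds and (5.6) in (5.8),

$$H(Y,t_1)-H(U,t_0)+\int_\Sigma G^u\le C\omega\zeta(\zeta+b)-\beta_1\omega b^2+C|Q|\varepsilon_1^2. \tag{5.16}$$

It remains to account for the scalings. By (5.5) and (5.14), $\operatorname{osc}Y\le C(h^{1/2}+\nu)$. For small $h_0$ and $\nu_1$, this is below $\min_{\mathcal K_1}a_*$, so $Y'=Y$. Then (5.10) gives

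$$\|U^+-Y\|_\infty\le C\kappa h^{1/2}(\zeta+b).$$

Both $Y$ and $U^+$ are within $C(\varepsilon_1+\zeta+b)$ of $u(t_1)$. The gradient of $z\mapsto\eta(z|u)$ is $O(|z-u|)$, so

$$\begin{aligned}
H(U^+,t_1)-H(Y,t_1)&\le C\omega h^{1/2}(\zeta+b)(\varepsilon_1+\zeta+b)\\
&\le C\omega\zeta(\zeta+b)+Ch^{1/2}\omega(\zeta+b)^2.
\end{aligned}$$

Add this to (5.16). For small $h_0$, Young's inequality absorbs all terms containing $b$ into $-\beta_1\omega b^2$. What remains is $\Delta\le C\omega\zeta^2+C|Q|\varepsilon_1^2$. Since $\omega\zeta^2\le2|Q|(h^{2r+1}+\varepsilon^2)$, this proves (5.13). ∎

### 5.2 A priori error estimate

For $t\le T$, let $U(t)$ be the piecewise polynomial obtained by closing all current steps at time $t$. Doing so preserves (3.5) and changes no earlier value, and $U(t_K^i)|_K=U_K^i$. From now on, $h$ again denotes $\max h_K$.

**Theorem 5.4 (A priori error estimate).** *Let $u$ be a Lipschitz solution of (2.1) with values in $\mathcal K$, and let $M>0$. For each space-time element $Q$, let $r_Q\in\{0,\dots,k\}$ be such that $\|D^ju\|_{L^\infty(Q)}\le M^j$ for $1\le j\le r_Q+1$. Assume (5.1), (3.5) with $\nu\le\nu_1$, and $Mh\le h_0$. Then, for all $t\le T$,*

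$$\|U(t)-u(t)\|_\Omega^2\le Ce^{CMt}\Big(\|U(0)-u(0)\|_\Omega^2+M\sum_Q|Q|\,(Mh_K)^{2r_Q+1}\Big). \tag{5.17}$$

*The constants $C,\nu_1,h_0$ are independent of $u$, $M$, $T$, the cell sizes, and the time grids.*

*Proof.* It suffices to treat $t=T$. The system and the method are invariant under the dilation $(x,t)\mapsto M(x,t)$, and no constant depends on the size of $\Omega$. We may therefore assume $M=1$.

Consider one step, and write $H_0=H(U,t_0)$, $H_1=H(U^+,t_1)$, and $r=r_Q$. Since $|K|\varepsilon^2\le CH_0$, inequality (5.12) gives

$$H_1-H_0+\int_\Sigma\hat q^u+\beta_2\omega b^2\le C_2\tau H_0+C|Q|h_K^{2r+1}. \tag{5.18}$$

We have $\hat q^u=q_n(\lambda|u)+(v(\lambda)-V)\cdot(F_K-f_n(\lambda))$. Hence $|\hat q^u|\le C(|W-u|^2+|W-\lambda|^2)$, and (5.11) gives

$$\int_\Sigma|\hat q^u|\le C_3\big(\kappa H_0+\omega h_K^{2r+2}+\omega b^2\big). \tag{5.19}$$

There are no common time levels on which to apply Gronwall's lemma, so we use a weight. Let $L=2C_2$. Decrease $\nu_1$ and $h_0$ so that

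$$4C_3\kappa\le1,\qquad L\tau\le1,\qquad2LC_3\tau\le\beta_2.$$

Then $e^{-Lt_0}-e^{-Lt_1}\ge L\tau e^{-Lt_1}$, and $|e^{-Lt}-e^{-Lt_1}|\le2L\tau e^{-Lt_1}$ for $t\in[t_0,t_1]$. Multiplying (5.18) by $e^{-Lt_1}$ and using (5.19), we find

$$\begin{aligned}
&e^{-Lt_1}H_1-e^{-Lt_0}H_0+\int_\Sigma e^{-Lt}\hat q^u\\
&\quad\le e^{-Lt_1}\Big[(C_2-L+2LC_3\kappa)\tau H_0+(2LC_3\tau-\beta_2)\omega b^2+C|Q|h_K^{2r+1}\Big]\le C|Q|h_K^{2r+1}.
\end{aligned}$$

Now sum over all steps. The first two terms telescope within each cell. The interface terms cancel by (3.2b) and (4.5), since $u$ and the weight are single valued on $\Gamma^T$. The equivalence of $\eta(w|z)$ and $|w-z|^2$ on $\mathcal K_2$ gives (5.17). ∎

**Remark 5.5 (Orders of convergence).** With $U(0)=\Pi u(0)$, the error is $O(h^{k+1/2})$ for smooth solutions and $O(h^{1/2})$ for Lipschitz solutions. Each element contributes according to its own size and to the smoothness of $u$ on it. No nondegeneracy of extrema is needed, and there is no loss at interfaces between different time steps.

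**Remark 5.6 (Several entropies).** Finitely many entropies with positive definite Hessians can be enforced at once. Choose $R,a_*,\alpha$ so that (4.1), (4.2), and (4.4) hold for each, and use the smallest of the factors (3.4b). Lemmas 4.2, 4.3, 5.1, and 5.2 apply to each entropy separately, because $\Phi$ does not depend on $\eta$. Lemma 5.3 uses only (4.13), Lemma 5.2, and the fact that $U^+$ is a scaling of $Y$. Theorems 4.4 and 5.4 therefore remain valid.

## 6 Control of the averages and discontinuous limits

### 6.1 Error estimate without a priori bounds

**Theorem 6.1 (Control of the averages).** *Let $u\in W^{k+1,\infty}(\Omega\times(0,T))$ solve (2.1), and let $U(0)=\Pi u(0)$. Suppose that the compact convex set $\mathcal K\subset\mathcal U$ contains the closed $\vartheta$-neighborhood of the range of $u$, for some $\vartheta>0$. There are $h_1,\beta_0,C_u>0$, independent of the grids, such that the following holds. If*

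$$h\le h_1,\qquad h^{2k+1}\le\beta_0\min_K|K|, \tag{6.1}$$

*and every step satisfies $\tau|\partial K|\max_{\mathcal K\times\mathcal K}\alpha\le\nu_1|K|$, then (3.5) and (5.1) hold, and*

$$\|U(t)-u(t)\|_\Omega\le C_uh^{k+1/2}\qquad\forall t\le T.$$

*Proof.* The initial averages lie in $\mathcal K$. For small $h_1$, the initial oscillations are below $\min_{\mathcal K}a_*$, and the initial error is $O(h^{k+1})$.

Let $t$ be a grid time of some cell, and suppose that all steps begun before $t$ started from averages in $\mathcal K$. Then (3.5) and (5.1) hold on $(0,t)$. Theorem 5.4 gives $\|U(t)-u(t)\|_\Omega\le C_uh^{k+1/2}$, with $C_u$ independent of $t$. For a cell $K$ updated at $t$,

$$|\bar U(t)-\bar u(t)|^2\le C_u^2h^{2k+1}/|K|\le C_u^2\beta_0.$$

Choose $\beta_0=\vartheta^2/C_u^2$. By convexity, $\mathcal K$ contains the ball of radius $\vartheta$ about $\bar u(t)$, so the new average lies in $\mathcal K$. Induction over the grid times proves (5.1), and Theorem 5.4 then applies at every $t$. ∎

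For small $h$, condition (6.1) admits all meshes with $\min h_K\ge h^p$, where $p<(2k+1)/d$ is fixed. When $2k+1>d$, it thus allows unbounded ratios of cell sizes and time steps.

### 6.2 Convergence to entropy solutions

The next result is of Lax–Wendroff type [22]. Let $U_h$ be the function equal to $U_K^{i-1}$ on $K\times(t_K^{i-1},t_K^i)$.

**Theorem 6.2 (Strong limits).** *Consider a sequence of discretizations with $h\to0$ that satisfy (3.5) with $\nu\le\nu_0$, and (5.1) with a fixed $\mathcal K$. Suppose that $U_h\to u$ in $L^1(\Omega\times(0,T))$ and $U(0)\to u_0$ in $L^1(\Omega)$. Then $u$ is a weak solution of (2.1) with data $u_0$. Moreover, for all nonnegative $\chi\in C_c^\infty(\Omega\times[0,T))$,*

$$\int_0^T\!\!\int_\Omega\big(\eta(u)\partial_t\chi+q(u)\cdot\nabla\chi\big)+\int_\Omega\eta(u_0)\chi(0)\ge0.$$

*Proof.* We use the notation $a,b,\omega$ of Section 5.1. By (4.12) and Jensen's inequality, $\sum_Q\omega b^2$ is bounded. The Cauchy–Schwarz inequality then gives $\sum_Q|Q|b=O(h^{1/2})$. Cellwise averaging is a contraction in $L^1$ and converges strongly to the identity. Hence $\bar U_h\to u$ in $L^1$, and

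$$\sum_Q|Q|a\le C\|U_h-\bar U_h\|_{L^1}\to0.$$

Multiply (4.11) by $\chi_Q=\chi(x_K,t_1)$, drop the dissipation, and sum over all steps. After summation by parts in each cell, the terms $\chi_Q(E(U^+)-E(U))$ converge to $-\iint\eta(u)\partial_t\chi-\int\eta(u_0)\chi(0)$.

For the fluxes, use (4.5), the bound $|\hat q_K-q_n(c)|\le C(a+|W-\lambda|)$, and $|\chi_Q-\chi|=O(h_K)$ on $\Sigma$. We obtain

$$\sum_Q\chi_Q\int_\Sigma\hat q_K=\sum_Q\int_\Sigma(\chi_Q-\chi)\hat q_K=-\sum_Q\int_Qq(c)\cdot\nabla\chi+O\Big(\sum_Q|Q|(a+b)\Big).$$

This converges to $-\iint q(u)\cdot\nabla\chi$, which proves the entropy inequality. The same argument applied to (4.10) shows that $u$ is a weak solution. ∎

## 7 Conclusions

We have constructed an explicit local time stepping method of arbitrary order for any system with a smooth entropy whose Hessian is positive definite on an open convex state space. The method is conservative, preserves admissibility, and satisfies a cell entropy inequality under a purely local CFL condition. Its order $k+\frac12$ is proved with the limiter included.

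The results have limits. We assumed periodic boundary conditions and exact integration. The CFL constants are sufficient rather than sharp, and no computations are reported. As for other explicit schemes, (3.5) does not prevent the time steps from degenerating if the numerical wave speeds blow up. When (6.1) fails, the error estimate is conditional on (5.1), and after shocks form we identify strong limits without proving that they exist. Natural next steps are physical boundary conditions, quadrature, and closed formulas for $a_*$ and $\alpha$ in gas dynamics.
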